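\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{hyp}{Hypothesis Z}
\numberwithin{equation}{section}
\newcommand{\F}{\mathfrak F}
\newcommand{\cc}{\mathfrak c}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\newcommand{\OL}{\mathscr{OL}}
\newcommand{\sym}{\operatorname{sym}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\sumh}{\sideset{}{^h}\sum}
\newcommand{\sumb}{\sideset{}{^\flat}\sum}
\newcommand{\sums}{\sideset{}{^*}\sum}

\begin{document}
\title[Low-lying zeros without GRH]{Low-lying zeros of a large orthogonal family without the Riemann hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baluyot, Chandee and Li proved on GRH that holomorphic newforms of level $q\asymp Q$ have the orthogonal one level density for Fourier support in $(-4,4)$. We obtain the same range from the Lindel\"of hypothesis, with or without harmonic weights. For support in $[-10/3,10/3]$ we need only that the classical zero-free region for $GL(2)$ can be widened by an unbounded factor. This condition is also necessary if the density is to hold, uniformly at bounded heights, for any range larger than $[-2,2]$. The proofs use the recent zero-free half-plane for Dirichlet $L$-functions.
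\end{abstract}
\maketitle

\section{Introduction}

Katz and Sarnak \cite{KS} attach a classical compact group to each natural family of $L$-functions. They predict that the zeros near the central point behave like the eigenvalues near $1$ in that group. Over number fields this can be confirmed only for test functions with restricted Fourier support, and the longest ranges usually depend on the Generalized Riemann Hypothesis (GRH).

For newforms of fixed weight and large level, Iwaniec, Luo and Sarnak \cite{ILS} reached the support $(-2,2)$ on GRH. Baluyot, Chandee and Li \cite{BCL} reached $(-4,4)$ by averaging over the level. Their method has since been applied to centered moments \cite{CLL,CGJMT} and, with support $(-3,3)$, to even and odd forms separately \cite{CLM}. All of these results assume GRH. Without it, Devin, Fiorilli and S\"odergren \cite{DFS} (see also \cite{CDFMS}) used zero density estimates to obtain ranges inside $(-2,2)$ at prime level. In this paper we study how much of GRH the theorem of \cite{BCL} needs.

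Fix an even weight $k\ge4$, and let $\mathcal H_k(q)$ be the set of normalized newforms of weight $k$ for $\Gamma_0(q)$. In a sum $\sum^h$, the form $f$ carries the harmonic weight $\Gamma(k-1)(4\pi)^{1-k}\|f\|^{-2}$. Write the nontrivial zeros of $L(s,f)$ as $\frac12+i\gamma_f$, where $\gamma_f$ may be complex. Let $\Phi$ be an even Schwartz function such that $\widehat\Phi(u)=\int\Phi(x)e^{-2\pi ixu}dx$ has compact support, so that $\Phi$ is entire. Fix a nonzero $\Psi\ge0$ in $C_c^\infty(0,\infty)$. For real $t$ put
\[
\OL(Q;t)=\frac1{N(Q)}\sum_q\Psi\Big(\frac qQ\Big)\sumh_{f\in\mathcal H_k(q)}\sum_{\gamma_f}\Phi\Big(\frac{\gamma_f-t}{2\pi}\log q\Big),\quad
N(Q)=\sum_q\Psi\Big(\frac qQ\Big)\sumh_{f\in\mathcal H_k(q)}1 .
\]
The statistic of \cite{BCL} is $\OL(Q)=\OL(Q;0)$. The orthogonal density $1+\frac12\delta_0$ predicts that
\begin{equation}\label{KS}
\OL(Q;t)=\int_{-\infty}^\infty\Phi(x)\,dx+\frac12\Phi\Big(\frac{t\log Q}{2\pi}\Big)+o(1)\qquad(Q\to\infty).
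\end{equation}

Let $\F$ be the set of all cuspidal newforms with trivial nebentypus, holomorphic or Maass. A form $g\in\F$ has a level $q_g$ and a spectral parameter $t_g$, with $t_g=i(\ell-1)/2$ in weight $\ell$. Put $T_g=2+|t_g|$ and $\cc_g=q_gT_g^2$. The nontrivial zeros of $L(s,g)$ are written $\rho=\beta+i\gamma$.

We use throughout the recent theorem \cite{OAI} that
\begin{equation}\label{QRH}
L(s,\chi)\ne0\quad\text{for $\Re s>11/12$ and every Dirichlet character $\chi$.}
\end{equation}
Any fixed half-plane would do. Since \cite{OAI} is a preprint, the reader may prefer to count \eqref{QRH}, which follows from GRH, among the hypotheses of our results.

\begin{thm}\label{thm1}
Assume the Lindel\"of hypothesis $L(\frac12+iv,\sym^jg)\ll_\epsilon(\cc_g(1+|v|))^\epsilon$ for $g\in\F$ and $1\le j\le4$. If $\widehat\Phi$ is compactly supported in $(-4,4)$, then
\[
\lim_{Q\to\infty}\OL(Q)=\int_{-\infty}^\infty\Phi(x)\Big(1+\frac12\delta_0(x)\Big)dx .
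\]
More generally \eqref{KS} holds uniformly for bounded $t$. The same is true if the harmonic weights are replaced by equal weights.
\end{thm}

In a somewhat shorter range we can identify exactly what is needed.

\begin{hyp}
For each fixed $T$, we have $(1-\beta)\log\cc_g\to\infty$ as $\cc_g\to\infty$, uniformly over $g\in\F$ and the zeros of $L(s,g)$ with $|\gamma|\le T$.
\end{hyp}

The classical zero-free region gives $(1-\beta)\log\cc_g\gg_T1$.

\begin{thm}\label{thm2}
The following are equivalent.
\begin{enumerate}
\item[(a)] Hypothesis Z.
\item[(b)] Formula \eqref{KS} holds uniformly for bounded $t$ whenever $\widehat\Phi$ is supported in $[-\frac{10}3,\frac{10}3]$.
\item[(c)] For some $\sigma_1>2$, the same holds whenever $\widehat\Phi$ is supported in $(-\sigma_1,\sigma_1)$.
\end{enumerate}
If the functions $L(s,g)$, $g\in\F$, satisfy the Lindel\"of hypothesis, then the interval in \textup{(b)} may be replaced by $(-4,4)$.
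\end{thm}

One would most like the range $(-4,4)$ with no hypothesis. We do not prove this, and we do not pass $4$. The proof of Theorem~\ref{thm2} shows that (c) at $t=0$ alone forces $|1-\rho|\log\cc_g\to\infty$. So an unconditional version of \cite{BCL}, in any range beyond $2$, would give a new zero-free region for all of $\F$. No analogue of \eqref{QRH} is known for $\F$; see \cite{Sono}. A link between support beyond $2$ and zero-free regions was noticed in \cite{ILS}, in connection with their Hypothesis~S.

Both theorems rest on a quantitative statement. Call $\alpha$ \emph{admissible} if
\[
L(\tfrac12+iv,g)\ll_\epsilon\cc_g^{\alpha+\epsilon}(1+|v|)\qquad(g\in\F).
\]
By convexity $1/4$ is admissible, and by Michel and Venkatesh \cite{MV} so is some $\alpha<1/4$. Put
\[
\eta(Q)=\min\big\{(1-\beta)\log Q+\log(1+|\gamma|):\ L(\beta+i\gamma,g)=0,\ g\in\F,\ \cc_g\le Q\big\}.
\]
Since $L(s,g)\neq0$ on $\Re s=1$, Hypothesis Z implies $\eta(Q)\to\infty$.

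\begin{prop}\label{main}
Let $\alpha\in\{0\}\cup[\frac16,\frac14]$ be admissible, and let $\widehat\Phi$ be compactly supported in $(-\sigma_\alpha,\sigma_\alpha)$, where $\sigma_\alpha=(4+4\alpha)/(1+2\alpha)$. There is $\delta>0$ such that, uniformly for bounded $t$, the error term in \eqref{KS} is
\[
\ll e^{-\delta\eta(Q)}+\frac{\log\log Q}{\log Q}.
\]
The first term may be omitted if the support lies in $(-2,2)$.
\end{prop}

\subsection{Outline of the proof}
As in \cite{BCL}, we apply Petersson's formula and then Kuznetsov's formula at the complementary level. We keep the result as an identity. Very roughly, the average of $\lambda_f(p)$ over the family is
\[
-\frac1{2\sqrt p}\sum_{\cc_g\le\sqrt p/Q}\lambda_g(p).
\]
Hence the primes $p\asymp P$ contribute about $\sum P^{\rho-1}$, summed over the zeros of all $g$ with $\cc_g\le C=\sqrt P/Q$. To see this, one has to cancel the oldforms of small level against a residue on the complementary side. Similar cancellations occur in \cite{HB1,Y2}.

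We then prove that there are $O(C^{A(1-\beta)})$ zeros of bounded height with real part at least $\beta$, for any $A>4+4\alpha$, with no logarithmic loss. When $C^A<P$, only zeros within $O(1/\log Q)$ of the $1$-line matter. This gives the range $\sigma_\alpha$ and explains Hypothesis~Z. The density estimate needs a sharp large sieve over all of $\F$, which we deduce from Young's large sieve for rationals \cite{Y2}.

Sections \ref{s2} and \ref{s3} collect the tools. In \S\ref{s4} we reduce Proposition~\ref{main} to Proposition~\ref{key} and the estimates stated in \S\ref{s2}. The theorems are deduced in \S\ref{s5}, and the remaining propositions are proved in \S\S\ref{s6}--\ref{s8}.

\section{Notation and preliminary results}\label{s2}

The letter $p$ is a prime. The small number $\epsilon>0$ and the constant $B$ may change between occurrences. We write $\widetilde F(s)=\int_0^\infty F(x)x^{s-1}dx$ and $\nu(q)=q\prod_{p\mid q}(1+1/p)$. The letter $f$ always denotes a newform of weight $k$. For a form $g$, the trivial character modulo $q_g$ is $\chi_0$.

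\subsection{Standard facts}
Let $\theta=7/64$. We have $|\lambda_g(p)|\le p^\theta+p^{-\theta}$, and $|\Im t_g|\le\theta$ for Maass forms \cite{Kim}. For holomorphic forms $|\lambda_g(n)|\le\tau(n)$. If $p\mid q_g$ then $\lambda_g(p)^2\le1/p$. Let $D_g(s)=\sum\lambda_g(n)^2n^{-s}$, with residue $r_g$ at $s=1$. By \cite{Iw,HL},
\[
\cc_g^{-\epsilon}\ll r_g\ll\cc_g^\epsilon,\qquad D_g(1+\epsilon)\ll\cc_g^\epsilon .
\]
Convexity gives, with absolute constants $B,\delta_1>0$,
\begin{equation}\label{RS}
\sum_{n\le x}\lambda_g(n)^2=r_gx+O(\cc_g^Bx^{1-\delta_1}).
\end{equation}
For $j\le4$, the lift $\sym^jg$ is an isobaric sum of unitary cusp forms (Gelbart--Jacquet, Kim--Shahidi and Kim; see \cite{Kim}). Write $-\frac{L'}L(s,\sym^jg)=\sum\Lambda(n)a_j(n,g)n^{-s}$. Applying \cite[Lemmas 2.1--2.3]{ST} to each summand gives
\begin{equation}\label{ST}
\sum_n\frac{\Lambda(n)|a_j(n,g)|^2}{n^{1+y}}\ll\frac1y+\log\cc_g\qquad(y>0).
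\end{equation}

\begin{lem}\label{res}
If $\cc_g\le R$, then $D_g(1+1/\log R)\ll r_g\log R$.
\end{lem}

\begin{proof}
The function $L(s,\sym^2g)$ has no zero in $[1-c/\log\cc_g,1]$, for an absolute $c>0$. For non-dihedral $g$ this is in the appendix to \cite{HL}. For dihedral $g$ its factors have degree at most two, and we use \eqref{QRH} and \cite{HR}. Hence $D_g(1-c/\log R)<0$. Let $x$ be a large fixed power of $R$. By \eqref{RS}, for real $s$ near $1$,
\[
D_g(s)=\sum_{n\le x}\frac{\lambda_g(n)^2}{n^s}+\frac{r_gx^{1-s}}{s-1}+O(R^{-1}).
\]
We may suppose $R$ large. Taking $s=1-c/\log R$ gives $\sum_{n\le x}\lambda_g(n)^2/n\ll r_g\log R$. Now take $s=1+1/\log R$.
\end{proof}

\subsection{Approximate orthogonality}
Let $\Delta_q(n,n')$ be the harmonic sum of products of normalized Fourier coefficients over an orthogonal basis of $S_k(q)$. Let $\Delta_q^*(n,n')$ be the same sum over $\mathcal H_k(q)$. Petersson's formula reads
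\[
\Delta_q(n,n')=\mathbf 1_{n=n'}+2\pi i^{-k}\sum_{q\mid c}\frac{S(n,n';c)}cJ_{k-1}\Big(\frac{4\pi\sqrt{nn'}}c\Big).
\]
Let $c_0(l,b,m)$ be the multiplicative function supported on squarefree $l$, $b\mid l^2$ and $m\mid l^\infty$ whose nonzero local values with $l=p$ are
\[
c_0(p,1,p^j)=-1\ \ (j\ge0),\quad c_0(p,p,p^j)=1\ \ (j\ge1),\quad c_0(p,p^2,1)=-c_0(p,p,1)=\frac1{p^2-1}.
\]
Note that $\sum_{b\mid d}c_0(l,b,m)=0$ unless $(d,m)=1$. Ng's formula, as stated in \cite[Lemma 2.3]{BCL} and the remark after it, is
\begin{equation}\label{Ng}
\Delta_q^*(n,n')=\sum_{q=ld}\sum_{b\mid d}\sum_m\frac{c_0(l,b,m)}{lm}\Delta_d(n,n'm^2)\qquad((nn',q)=1).
\end{equation}
With Weil's bound in the form \cite[Corollary 2.2]{ILS}, this gives
\begin{equation}\label{Weil}
\Delta_q^*(n,n')=\mathbf 1_{n=n'}\,\mathfrak a(q)+O\big(q^{-1+\epsilon}(nn')^{1/4+\epsilon}\big)\qquad((nn',q)=1).
\end{equation}
Here $\mathfrak a(q)=\sum_{lb\mid q}c_0(l,b,1)/l$ lies in $(0,1]$ and has mean value
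\[
\mathfrak a=\sum_{l,b}\frac{c_0(l,b,1)}{l^2b}=\prod_p\Big(1-\frac1{p^2}-\frac1{p^4(p+1)}\Big)>0 .
\]
In particular $N(Q)\asymp Q$.

\subsection{Substitutes for GRH}
\begin{prop}\label{LS}
For all complex $a_n$ and $R,N\ge1$,
\[
\sum_{g\in\F,\ \cc_g\le R}\Big|\sum_{n\le N}a_n\lambda_g(n)\Big|^2\ll(RN)^\epsilon(R^2+N)\sum_{n\le N}|a_n|^2 .
\]
\end{prop}

\begin{prop}\label{ZD}
Let $\alpha\le1/4$ be admissible and $A>4+4\alpha$. There is $B=B(A,\alpha)$ such that, for $R,T\ge1$ and $0\le\Delta\le1$,
\[
\sum_{g\in\F,\ \cc_g\le R}\#\{\rho:\ \beta\ge1-\Delta,\ |\gamma|\le T\}\ll T^BR^{A\Delta}.
\]
\end{prop}

Fix a sufficiently large $B_0$. Let $X_g$ be the supremum of $|\sum_p\lambda_g(p)p^{-1/2}V(p)\log p|$ over smooth $V$ supported in $[1,O(P)]$ with $|x^jV^{(j)}(x)|\le1$ for $j\le B_0$. Such $V$ satisfy $\widetilde V(w)\ll P^{\max(\Re w,0)+\epsilon}(1+|w|)^{-B_0}$. The explicit formula, with prime powers bounded using \eqref{ST} and $\theta<1/6$, gives
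\begin{equation}\label{EF}
\sum_p\frac{\lambda_g(p)\log p}{\sqrt p}V(p)=-\sum_\rho\widetilde V(\rho-\tfrac12)+O((P\cc_g)^\epsilon).
\end{equation}
So Proposition~\ref{ZD} implies
\begin{equation}\label{X1}
\sum_{g\in\F,\ \cc_g\le R}X_g\ll(PR)^\epsilon\max_{1/2\le\beta\le1}R^{A(1-\beta)}P^{\beta-1/2}\ll(PR)^\epsilon(R^{A/2}+P^{1/2}).
\end{equation}
For large $R$ we need a better bound.

\begin{prop}\label{X2}
Let $\alpha'=1/4$, or let $\alpha'=0$ if $0$ is admissible. For $1\le R\le P$,
\[
\sum_{q_f\le R}X_f\ll P^\epsilon\big(R^2+R^{1+\alpha'/2}P^{1/4}+P^{1/2}\big).
\]
\end{prop}

\section{Kuznetsov's formula}\label{s3}

\subsection{Oldforms and newforms}
An Eisenstein newform is a pair $g=(\chi,\tau)$, with $\chi$ primitive modulo $r$ and $\tau\in\mathbb R$. It has $q_g=r^2$, $t_g=\tau$ and $\lambda_g(n)=\sum_{ab=n}\chi(a)\overline\chi(b)(a/b)^{i\tau}$. We define $T_g,\cc_g,D_g$ as before.

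Let $g$ be a cuspidal or Eisenstein newform with $q_g\mid c$. The space of level $c$ generated by $g$ has an orthonormal basis indexed by $h\mid c/q_g$. Up to a common factor, its Fourier coefficients are
\[
\lambda_{g,h}(n)=\sum_{d\mid(h,n)}\xi_h(d)\sqrt d\,\lambda_g(n/d),
\]
where the real numbers $\xi_h(d)\ll h^\epsilon$ do not depend on $c$. See \cite[Lemma 9]{BM} and, for Eisenstein series, \cite[\S8]{Y1}. Put $\psi_h(n)=\psi_{g,h}(n)=\xi_h(1)\lambda_{g,h}(n)$. This is jointly multiplicative in $(h,n)$ and vanishes unless $h$ is cubefree. Write $\lambda_j=\lambda_g(p^j)$, with $\lambda_j=0$ for $j<0$, and put $y=p\lambda_1/(p+\chi_0(p))$ and $x=y^2/p$. Then $1-x\gg1$, and the formulas for $\xi_h(d)$ give $\psi_1(p^j)=\lambda_j$ and
\begin{equation}\label{psi}
\psi_p(p^j)=\frac{x\lambda_j-y\lambda_{j-1}}{1-x},\qquad
\psi_{p^2}(p^j)=\chi_0(p)\frac{\lambda_{j-2}-\lambda_1\lambda_{j-1}/p+\lambda_j/p^2}{(1-x)(1-p^{-2})}.
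\end{equation}
The Euler factor of $D_g$ at $s=1$ is $D_{g,p}(1)=(1-x)^{-1}(1-\chi_0(p)p^{-2})^{-1}$. The Hecke relation therefore gives
\begin{equation}\label{pars}
\psi_1(p^j)+\psi_p(p^j)+\psi_{p^2}(p^j)=\mathbf 1_{j=0}\,D_{g,p}(1).
\end{equation}

By Rankin--Selberg unfolding, the harmonic weight of $f$ is $12/((k-1)\nu(q_f)r_f)$, and
\begin{equation}\label{old}
\Delta_d(n,n')=\frac{12}{(k-1)\nu(d)}\sum_{f,h:\ hq_f\mid d}\frac{\lambda_{f,h}(n)\lambda_{f,h}(n')}{r_f}.
\end{equation}
In the same normalization, Kuznetsov's formula \cite[Theorem 16.5]{IK} for $\varphi\in C_c^\infty(0,\infty)$ is
\[
\sum_{c\mid c'}\frac{S(n,n';c')}{c'}\varphi\Big(\frac{4\pi\sqrt{nn'}}{c'}\Big)=\frac1{\nu(c)}\int\sum_{hq_g\mid c}\lambda_{g,h}(n)\lambda_{g,h}(n')\int_0^\infty\mathcal J_g(x)\varphi(x)\frac{dx}x\,d\varpi(g).
\]
Here $\mathcal J_g=i(J_{2it_g}-J_{-2it_g})/(2\pi\sinh\pi t_g)$, which equals $i^\ell J_{\ell-1}/\pi$ in weight $\ell$. The measure $\varpi$ has mass $12/r_g$ at $g\in\F$. On Eisenstein newforms it is $\kappa_r|L(1+2i\tau,\chi^2)|^{-2}d\tau$, with constants $0<\kappa_r\ll r^\epsilon$. This density is $O(\cc_g^\epsilon)$.

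\subsection{The complementary level}
For $\Re s<0$ we have $\sum_{R\mid c}c^s/\nu(c)=\zeta(1-s)E_R(s)$, where
\[
E_1(s)=\prod_p\Big(1-\frac{p^{s-1}}{p+1}\Big),\qquad E_R(s)=E_1(s)R^{s-1}\prod_{p\mid R}\vartheta_p(s),\qquad\vartheta_p(s)=\frac p{p+1-p^{s-1}}.
\]
These functions are holomorphic for $\Re s<1$. There $|\vartheta_p(s)|\le1$ and $E_1(s)\zeta(2-s)\ll1$. Moreover $E_1(s)\zeta(2-s)\to\zeta(2)$ as $s\to1$. Put
\[
G_g(s)=(2\pi)^{-2s}\zeta(s)\prod_\pm\frac{\Gamma(\frac{k-1+s}2\pm it_g)}{\Gamma(\frac{k+1-s}2\pm it_g)}.
\]
In $-2\le\Re s<1$ this is holomorphic, since $\zeta(-2)=0$, with one exception. If $g$ has weight $k$, there is a simple pole at $s=0$ with residue $-1/(k-1)$. Away from that pole, Stirling's formula gives
\begin{equation}\label{G}
G_g(s)E_1(s)\ll T_g^{2\Re s-2}(1+|s|)^B,\qquad G_g(s)E_1(s)=-\frac{T_g^{2s-2}}{24}(1+o(1))\quad(s\to1),
\end{equation}
uniformly in $g$.

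\begin{lem}\label{recip}
Let $F\in C_c^\infty(0,\infty)$, $b\ge1$ and $n\ne n'$. Then
\[
\sum_{b\mid d}F(d)\Delta_d(n,n')=\int\sum_h\lambda_{g,h}(n)\lambda_{g,h}(n')\frac1{2\pi i}\int_{(-2)}\frac{\widetilde F(s)G_g(s)E_{[b,hq_g]}(s)}{(b\sqrt{nn'})^s}\,ds\,d\varpi(g).
\]
\end{lem}

\begin{proof}
Write the modulus in Petersson's formula as $c'=cd/b$ with $b\mid c$. For fixed $c$, it runs over all multiples of $c$. Apply Kuznetsov's formula at level $c$ to
$\varphi(x)=2\pi i^{-k}J_{k-1}(x)F(4\pi b\sqrt{nn'}/(cx))$, and open $F$ by Mellin inversion on $\Re s=-2$. The Weber--Schafheitlin integral \cite[6.574.2]{GR} and the reflection formula give
\[
2\pi i^{-k}\int_0^\infty J_{k-1}(x)\mathcal J_g(x)x^{s-1}dx=\frac{2^s}\pi\Gamma(1-s)\sin\Big(\frac{\pi s}2\Big)\prod_\pm\frac{\Gamma(\frac{k-1+s}2\pm it_g)}{\Gamma(\frac{k+1-s}2\pm it_g)}.
\]
This integral converges absolutely because $k-1-2\theta>2$. The sum over $c$ is $\zeta(1-s)E_{[b,hq_g]}(s)$, and the functional equation of $\zeta$ produces $G_g(s)$. All rearrangements are justified by $\int\cc_g^{-3}d\varpi<\infty$.
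\end{proof}

\begin{lem}\label{Alem}
Let $\A_{g,b,m}(s)=\sum_h\psi_{g,h}(m^2)E_{[b,hq_g]}(s)$ and $a=1-\Re s>0$. Then
\[
\A_{g,b,m}(s)\ll m^{1/4}q_g^{-a}|E_1(s)|D_g(1+a).
\]
If $b,m$ are fixed and $|s-1|\log\log\cc_g\to0$, then
\[
\A_{g,b,m}(s)=q_g^{s-1}E_1(s)D_g(2-s)(\mathbf 1_{m=1}+o(1)).
\]
\end{lem}

\begin{proof}
The sum is at most $q_g^{-a}|E_1(s)|\sum_h|\psi_h(m^2)|h^{-a}$ in modulus. By \eqref{psi}, the last series has Euler factor $1+\lambda_g(p)^2p^{-1-a}+O(p^{-3/2})$ for $p\nmid m$. For $p^j\,\|\,m$ with $j\ge1$, the factor is $O(jp^{2j\theta})$. This proves the first claim.

For the second, divide $\A_{g,b,m}(s)$ by $q_g^{s-1}E_1(s)D_g(2-s)\prod_{p\mid q_g}\vartheta_p(s)$. The quotient is an Euler product. For $|s-1|\le1/20$ its factors are holomorphic and bounded, and they are $1+O(p^{-4/3})$ when $p\nmid bm$. So the quotient is bounded in this disc, uniformly in $g$. Its value at $s=1$ is $\mathbf 1_{m=1}$ by \eqref{pars}. Finally $\prod_{p\mid q_g}\vartheta_p(s)=1+o(1)$, because $\sum_{p\mid q_g}(\log p)/p\ll\log\log\cc_g$.
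\end{proof}

\section{Initial setup and the proof of Proposition \ref{main}}\label{s4}

Let $t$ be bounded, $q\asymp Q$ and $f\in\mathcal H_k(q)$. We apply the explicit formula \cite[Theorem 5.12]{IK}, which does not need GRH. Primes dividing $q$ and powers $p^j$ with $j\ge3$ are bounded trivially. For squares we use $a_1(p^2,f)=\lambda_f(p^2)-1$ and the prime number theorem. The result is
\begin{multline}\label{expl}
\sum_{\gamma_f}\Phi\Big(\frac{\gamma_f-t}{2\pi}\log q\Big)=\int\Phi(x)\,dx+\frac12\Phi\Big(\frac{t\log Q}{2\pi}\Big)\\
-\frac1{\log q}\sum_\pm\sum_{j=1,2}\sum_{p\nmid q}\frac{\lambda_f(p^j)\log p}{p^{j(1/2\pm it)}}\widehat\Phi\Big(\frac{j\log p}{\log q}\Big)+O\Big(\frac{\log\log Q}{\log Q}\Big).
\end{multline}
Suppose $\widehat\Phi$ is supported in $[-\sigma^*,\sigma^*]$, with $\sigma^*<\sigma_\alpha\le4$. By \eqref{Weil}, the terms with $j=2$ average to $O(Q^{\sigma^*/4-1+\epsilon})$. The terms with $j=1$ and $p\le q^{5/4}$ average to $O(Q^{-1/16+\epsilon})$. Let $\phi$ be $\widehat\Phi$ times a smooth function equal to $0$ for $u\le6/5$ and to $1$ for $u\ge5/4$. Then the error in \eqref{KS} is
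\begin{equation}\label{red}
-\frac{\Sigma(Q;t)+\Sigma(Q;-t)}{N(Q)}+O\Big(\frac{\log\log Q}{\log Q}\Big),
\end{equation}
where
\[
\Sigma(Q;t)=\sum_p\frac{\log p}{p^{1/2+it}}\sum_qF_p(q)\Delta_q^*(p,1),\qquad F_p(x)=\frac{\Psi(x/Q)}{\log x}\phi\Big(\frac{\log p}{\log x}\Big).
\]
Only primes $p>q$ occur here.

Choose $A\in(4+4\alpha,6)$ with $\sigma^*<2A/(A-2)$. Then choose $0<\delta\le1/100$ with $\sigma^*/2-1+3\delta\le\sigma^*/A$. By a partition of unity we may suppose that $\phi$ is supported in $[\sigma-\delta,\sigma]$, where $6/5\le\sigma\le\sigma^*$. Put $P=Q^\sigma$ and $C=\sqrt P/Q$. Take any $R_0\ge1$ with
\begin{equation}\label{R0}
CQ^\delta\le R_0\le P^{1/A}Q^{-\delta}.
\end{equation}
Finally let $Y$ be a sufficiently small positive power of $Q$.

\subsection{The main formula}
Let $c(l,b,m)$ be any coefficients such that
\begin{equation}\label{cadm}
c\text{ is supported on }l,b,m\le Y^5,\qquad\sum_b|c(l,b,m)|\ll(lm)^\epsilon .
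\end{equation}
By \eqref{old}, for $(n,q)=1$ we have
\begin{equation}\label{wdef}
\sum_{q=ld}\sum_{b\mid d}\sum_m\frac{c(l,b,m)}{lm}\Delta_d(n,m^2)=\sum_{q_f\mid q}w_f(q)\lambda_f(n),
\end{equation}
where
\[
w_f(q)=\frac{12}{(k-1)r_f}\sum_{q=ld}\sum_{b\mid d}\sum_m\frac{c(l,b,m)}{lm\,\nu(d)}\sum_{hq_f\mid d}\psi_{f,h}(m^2).
\]
Define
\[
\A_g(s)=\sum_{l,b,m}\frac{c(l,b,m)}{(lm)^{1+s}b^s}\A_{g,b,m}(s),\qquad H(s,w)=\int_0^\infty\Psi\Big(\frac xQ\Big)\int\phi(u)x^{s+uw}\,du\,\frac{dx}x .
\]
By Lemma~\ref{Alem} and \eqref{G}, for $\Re s=1-a\in[\frac12,1)$,
\begin{equation}\label{GA}
G_g(s)\A_g(s)\ll\cc_g^{-a}D_g(1+a)(1+|s|)^B .
\end{equation}
For $-2\le\Re s\le\frac12$, away from the possible pole at $0$, the same holds with an extra factor $Y^B$. Integrate by parts in $u$, and also in $x$ when $|s|\ge8|w|$. For bounded real parts and every $B$, this gives
\begin{equation}\label{H}
H(s,w)\ll Q^{\Re s}\max_{\sigma-\delta\le u\le\sigma}Q^{u\Re w}\,(1+|s|)^{-B}(1+|w|\log Q)^{-B}.
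\end{equation}

\begin{prop}\label{key}
Let
\[
\Sigma^c=\sum_p\frac{\log p}{p^{1/2+it}}\sum_qF_p(q)\sum_{\cc_f>R_0}w_f(q)\lambda_f(p).
\]
Then
\[
\Sigma^c=-\sum_{g\in\F,\ \cc_g\le R_0}\ \sum_\rho I(g,\rho)+O(Y^BQ^{1-\delta}),
\]
where
\[
I(g,\rho)=\frac{12}{r_g}\frac1{2\pi i}\int_{(1/2)}H\Big(s,\rho-it-\frac{1+s}2\Big)G_g(s)\A_g(s)\,ds .
\]
\end{prop}

Move this integral to $\Re s=1-1/\log Q$. By \eqref{GA} and Lemma~\ref{res}, we have $G_g\A_g/r_g\ll(1+|s|)^B\log Q$ there. The last factor in \eqref{H} recovers the logarithm. Thus, for every $B$,
\begin{equation}\label{I}
I(g,\rho)\ll Q^{1-(\sigma-\delta)(1-\beta)}(1+|\gamma|)^{-B}.
\end{equation}
By \eqref{R0}, $Q^{\sigma-\delta}\ge R_0^AQ^{2\delta}$ and $R_0\le Q$. Proposition~\ref{ZD} and partial summation now give
\begin{equation}\label{sumI}
\sum_{\cc_g\le R_0}\sum_\rho|I(g,\rho)|\ll Qe^{-\delta\eta(Q)}\sum_{\cc_g\le R_0}\sum_\rho\frac{(R_0^AQ^\delta)^{\beta-1}}{(1+|\gamma|)^{B-1}}\ll Qe^{-\delta\eta(Q)}.
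\end{equation}
On the line $\Re s=1/2$, the same argument gives $O(Q^{1+\epsilon}C^{1/2})$. This saves a power of $Q$ if $\sigma<2$.

\subsection{Truncating Petersson's formula}
Take $c=c_0\mathbf 1_{lm\le Y}$, and let $w_f^0(q)$ be the weights formed with $c_0$ itself. The sequences $(\lambda_f(n))_{(n,q)=1}$ with $q_f\mid q$ are linearly independent. So by \eqref{Ng}, $w_f^0(q)$ is the harmonic weight if $q_f=q$, and is zero otherwise. Only terms with $(d,m)=1$ contribute to $w_f$ or $w_f^0$, and for these $\psi_{f,h}(m^2)=\psi_{f,h}(1)\lambda_f(m^2)\ll(hm)^\epsilon$. Hence
\[
w_f(q)-w_f^0(q)\ll q^{\epsilon-1}\sum_{l\mid q/q_f}\ \sum_{m\mid l^\infty,\ m>Y/l}m^{\epsilon-1}\ll q^{\epsilon-1}\min\Big(1,\sqrt{\frac q{q_fY}}\Big).
\]
There are $O(Q/q_f)$ relevant multiples $q$ of $q_f$. Apply Proposition~\ref{X2}, with $\alpha'=0$ if $\alpha=0$ and $\alpha'=1/4$ otherwise. We get
\begin{align}
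\Sigma(Q;t)-\Sigma^c&\ll Q^\epsilon\max_{R_0\ll R\ll Q}\min\Big(1,\sqrt{\frac Q{RY}}\Big)\Big(R+R^{\alpha'/2}P^{1/4}+\frac{\sqrt P}R\Big)\notag\\
&\ll Q^\epsilon\big(QY^{-1/2}+Q^{\alpha'/2+\sigma/4}+Q^{1-\delta}\big).\label{tail}
\end{align}
This saves a power of $Q$, because $\sigma<\sigma_\alpha\le4-2\alpha'$. Proposition~\ref{main} follows from \eqref{red}, \eqref{tail}, Proposition~\ref{key} and \eqref{sumI}. \qed

\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}\label{s5}

\subsection{Proof of Theorem \ref{thm1}}
The harmonic case follows from Proposition~\ref{main} with $\alpha=0$ and the next lemma. Its proof is a variant of the positivity argument in \cite{HR}.

\begin{lem}
The hypothesis of Theorem~\ref{thm1} implies Hypothesis Z.
\end{lem}

\begin{proof}
The function $L(s,\sym^jg)$ is entire for $j\le3$. For $j=4$ its only possible pole is at $s=1$, of order at most $2$. For non-dihedral $g$ this follows by factoring $L(s,g\times\sym^2g)$ and $L(s,\sym^2g\times\sym^2g)$. Suppose instead that $g$ is induced from a character $\xi$ of a quadratic field $K$. Then $\xi$ restricts to $\chi_K$, and $\xi^2,\xi^3\ne1$. For $j=2,3,4$ the lifts are $\mathrm{Ind}\,\xi^2\boxplus\chi_K$, $\mathrm{Ind}\,\xi^3\boxplus g$ and $\mathrm{Ind}\,\xi^4\boxplus\mathrm{Ind}\,\xi^2\boxplus1$, and the claim follows.

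Suppose that $\LL=\log\cc_g\to\infty$ along a sequence, with zeros such that $\gamma\ll1$ and $1-\beta\le\lambda/\LL$ for a fixed $\lambda\ge1$. Put $a=100\lambda/\LL$. Let $L_j(s)$ be $L(s,\sym^jg)$ multiplied by the power of $s-1$ that removes its pole. Let $s_0$ be $1+a$ for even $j$ and $1+a+i\gamma$ for odd $j$. The Lindel\"of hypothesis gives $\log|L_j(s)|\le o(\LL)$ for $|s-s_0|\le1/4$. Cauchy's inequality and \eqref{ST} give $\log|L_j(s_0)|\ll\LL^{1/2}$. By Landau's lemma \cite[\S3.9]{T},
\[
-\Re\frac{L_j'}{L_j}(s_0)\le o(\LL)-\frac{\mathbf 1_{j=1}}{1+a-\beta}.
\]
For a prime power $n$ coprime to $q_g$, put $a_j=a_j(n,g)$ and $v=\cos(\gamma\log n)$. Since $a_1$ is real,
\[
0\le(1-|a_1|)^4\le1+6a_1^2+a_1^4+4v(a_1+a_1^3)=9+9a_2+a_4+v(12a_1+4a_3).
\]
Sum this against $\Lambda(n)n^{-1-a}$. The primes dividing $q_g$ contribute $o(\LL)$ to each logarithmic derivative. We obtain $0\le11/a-12/(1.01a)+o(\LL)$, which is false.
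\end{proof}

We turn to equal weights. After replacing $\Psi(x)$ by $x\Psi(x)$, these amount to the harmonic weights multiplied by
\[
\frac{\nu(q)r_f}q=\prod_{p^2\mid q}(1-p^{-2})\sum_{(n,q)=1}\frac{\lambda_f(n^2)}{n^s}\bigg|_{s=1}.
\]
The series is $L(s,\sym^2f)/\zeta(2s)$ without its factors at $q$. By the Lindel\"of hypothesis and Perron's formula, the multiplier is $\kappa_f(q)+O(Q^\epsilon Y^{-1/2})$, where
\[
\kappa_f(q)=\sum_{r\le Y,\ r^2\mid q}\frac{\mu(r)}{r^2}\sum_{n\le Y,\ (n,q)=1}\frac{\lambda_f(n^2)}n\ll Q^\epsilon .
\]
The error changes the averaged prime sums in \eqref{expl} by $O(Q^\epsilon Y^{-1/2})$. For $j=1$ this follows from Proposition~\ref{X2}, and for $j=2$ it is trivial. By \eqref{Weil} the total mass is still $\asymp Q$. The earlier bounds for squares and small primes lose only a factor $Y$, apart from the terms with $j=2$ and $n=p$, which give $O(1/\log Q)$.

For the remaining primes, multiply the truncated weights $w_f(q)$ by $\kappa_f(q)$, for every $f$ with $q_f\mid q$. The bound \eqref{tail} is unchanged. The new weights again have the form \eqref{wdef}, with coefficients satisfying \eqref{cadm}. Indeed $\psi_{f,h}(m^2)\lambda_f(n^2)=\psi_{f,h}(m^2n^2)$, the condition $r^2\mid ld$ says that $r^2/(r^2,l)$ divides $d$, and $(n,d)=1$ is detected by M\"obius inversion. So Proposition~\ref{key} and \eqref{sumI} apply. \qed

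\subsection{Proof of Theorem \ref{thm2}}
Proposition~\ref{main} with an admissible $\alpha\in[\frac16,\frac14)$ shows that (a) implies (b). With $\alpha=0$ it gives the last assertion. Clearly (b) implies (c).

Assume (c), with $\sigma_1<3$ as we may, and suppose that (a) fails. Then there is a sequence of forms $g_0$, with $\LL=\log\cc_{g_0}\to\infty$, and of zeros $\rho_0$ with $1-\beta_0\ll1/\LL$ and $\gamma_0\ll1$. All limits below are along this sequence. Take $t=\gamma_0$, $\alpha=1/4$, $A=11/2$ and $c=c_0\mathbf 1_{lm\le Y}$. For any zero $\rho$ put $z=(1\pm it-\rho)\LL$.

By \eqref{red}, $\Sigma(Q;t)+\Sigma(Q;-t)=o(Q)$ for every $\phi\in C_c^\infty(2,\sigma_1)$. We put $Q=e^{v\LL}$, divide by $Q$, and integrate against $\omega(v)\in C_c^\infty(0,\infty)$. Suppose first that $\phi(u)\omega(v)$ is supported in a small open box, so that one choice of $R_0$ and $Y$ serves for all $v$. Use the coordinates $x=uv$ and $y=v(u/2-1)$. They map $(2,\sigma_1)\times(0,\infty)$ onto the sector
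\[
\mathcal S=\{0<y<(1/2-1/\sigma_1)x\}.
\]
The averaging replaces $H$ in $I(g,\rho)$ by
\[
\iint\Xi_\LL(x,y)e^{-zx+(1-s)\LL y}\,dx\,dy,\qquad\Xi_\LL\,dx\,dy=\phi(u)\Big(\int\Psi(\xi)\,\omega\Big(v-\frac{\log\xi}\LL\Big)d\xi\Big)du\,dv .
\]
For any smooth $\Xi$ supported in the box, let $\mathcal T(\Xi)$ be the sum over $\pm$, $g$ and $\rho$ of the integrals formed in this way from $\Xi$. By \eqref{tail} and Proposition~\ref{key}, $\mathcal T(\Xi_\LL)\to0$.

Let $x_0$ be the infimum of $x$ on the box. On $\Re s=1-1/\LL$, by \eqref{GA} and Lemma~\ref{res}, each integrand is
\[
\ll\|\Xi\|_{C^{B'}}\,e^{-x_0\Re z}(1+|\Im z|)^{-B}\,\LL\,(1+|s-1|\LL)^{-2}
\]
for any $B$ and a suitable $B'$. As in \eqref{sumI}, it follows that $\mathcal T(\Xi)\ll\|\Xi\|_{C^{B'}}$ uniformly. The functions $\Xi_\LL$ converge in $C^{B'}$, and products $\phi(u)\omega(v)$ span a dense subspace. Hence $\mathcal T(\Xi)\to0$ for every $\Xi$ supported in the box.

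For $|s-1|\ll1/\LL$ on this line, Lemma~\ref{Alem}, \eqref{G} and dominated convergence in $l,b,m$ give
\[
12\,G_g(s)\A_g(s)=-\frac{\mathfrak a}2\,\cc_g^{s-1}D_g(2-s)+o(r_g\LL).
\]
The main term is $O(r_g\LL)$ on the whole line, so we may substitute it throughout. Mellin inversion then gives
\begin{equation}\label{lim}
\sum_\pm\sum_{g\in\F}\sum_\rho\frac1{r_g\LL}\sum_n\frac{\lambda_g(n)^2}n\int\Xi\Big(x,\frac{\log(n\cc_g)}\LL\Big)e^{-zx}dx\longrightarrow0 .
\end{equation}
The condition $\cc_g\le R_0$ has been dropped, since the support of $\Xi$ enforces it. By a partition of unity, \eqref{lim} holds for all $\Xi\in C_c^\infty(\mathcal S)$.

Take $\Xi=\xi_1(x)\xi_2(y)$. Here $\xi_2\ge0$ is fixed, has integral $1$ and is supported in $[y_0,2y_0]$. The function $\xi_1$ is arbitrary, with compact support in $(x_1,\infty)$, where $x_1=2y_0/(1/2-1/\sigma_1)>12y_0$. Put
\[
m_g=\frac1{r_g\LL}\sum_n\frac{\lambda_g(n)^2}n\,\xi_2\Big(\frac{\log(n\cc_g)}\LL\Big).
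\]
Then $0\le m_g\ll1$ by Lemma~\ref{res}, and $m_g=0$ for $\cc_g>e^{2y_0\LL}$. By \eqref{RS}, $m_{g_0}\to1$ if $y_0$ is a large constant.

Consider the positive measures that put mass $m_g$ at each point $z$. By Proposition~\ref{ZD}, they have $O(e^{11y_0\lambda})$ points, counted with multiplicity, in the region $\Re z\le\lambda$, $|\Im z|\le\LL$. So a subsequence converges vaguely to a measure $\mathfrak m$. In each half-plane $\Re z\le\lambda$ it has finitely many atoms, of total mass $O(e^{11y_0\lambda})$. The zeros $\rho_0$ show that $\mathfrak m\ne0$.

We have $\int\xi_1(x)e^{-zx}dx\ll e^{-x_1\Re z}(1+|\Im z|)^{-B}$ for every $B$. Proposition~\ref{ZD} therefore lets us pass to the limit in \eqref{lim}. Thus $\int e^{-zx}d\mathfrak m(z)=0$ for all $x>x_1$. Let $z_0$ be an atom with least real part. Multiplying by $e^{z_0x}$ and taking the mean value as $x\to\infty$ gives $\mathfrak m(\{z_0\})=0$, a contradiction. \qed

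If $|1-\rho_0|\ll1/\LL$, this argument works with $t=0$, as claimed in the introduction.

\section{Proof of Proposition \ref{key}}\label{s6}

First include the forms with $\cc_f\le R_0$ in $\Sigma^c$. By \eqref{wdef} we can apply Lemma~\ref{recip} with $F(d)=F_p(ld)$. We have
\[
\lambda_{g,h}(p)\lambda_{g,h}(m^2)=\lambda_g(p)\psi_{g,h}(m^2)+O(\mathbf 1_{p\mid h}\,p^{1/2}h^\epsilon m^2).
\]
On $\Re s=-2$, the error contributes $\ll Y^BQ^{-2}\sum_pp^{-2+\epsilon}$. What remains is
\begin{equation}\label{dual}
\int\frac1{2\pi i}\int_{(-2)}G_g(s)\A_g(s)\sum_p\frac{\lambda_g(p)\log p}{\sqrt p}V_s(p)\,ds\,d\varpi(g),\qquad V_s(p)=\frac{\widetilde F_p(s)}{p^{s/2+it}}.
\end{equation}
Here $\widetilde V_s(w)=H(s,w-it-s/2)$. Also $V_s$ is a multiple of a function allowed in the definition of $X_g$. For every $B$, the multiplier is $\ll(1+|s|)^{-B}C^2$ on $\Re s=-2$, and is $\ll(1+|s|)^{-B}Q^{\delta/2+\epsilon}/C$ on $\Re s=1-\epsilon$. We omit factors $Y^B$ from the bounds below.

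\subsection{The principal character}
For Eisenstein $g$, formula \eqref{EF} holds with the zeros of $L(s-i\tau,\chi)L(s+i\tau,\overline\chi)$. When $\chi$ is trivial there are also the polar terms $\widetilde V(\frac12\pm i\tau)$. These contribute to \eqref{dual}
\[
2\kappa_1\int_{\mathbb R}\frac1{2\pi i}\int_{(-2)}\frac{H(s,\frac{1-s}2+i\tau-it)\,G_g(s)\A_g(s)}{\zeta(1+2i\tau)\zeta(1-2i\tau)}\,ds\,d\tau .
\]
Following \cite{BCL}, we shift the spectral parameter. Move $\tau$ to $\Im\tau=1/30$, and then move $s$ to $\Re s=14/15-\epsilon$. By \eqref{QRH} the reciprocal zeta factors are holomorphic, with polynomial growth. The functions \eqref{psi} are holomorphic in $\tau$ and $\psi_p(1)\ll p^{1/15-1}$, so $\A_g(s)$ still converges absolutely. The second argument of $H$ now has real part $\epsilon/2$. By \eqref{H} the contribution is $O(Q^{14/15+\epsilon})$.

Define $X_g$ for Eisenstein $g$ with the polar terms removed. By Montgomery's theorem \cite[Chapter 12]{M}, the $L$-functions of primitive characters of modulus at most $M$ have $\ll(M^2T)^{3(1-\beta)+\epsilon}$ zeros with real part at least $\beta$ and height at most $T$. With \eqref{QRH} this gives
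\begin{equation}\label{X3}
\int_{g\text{ Eisenstein},\ \cc_g\le R}X_g\,d\varpi\ll(PR)^\epsilon\max_{1/2\le\beta\le11/12}R^{3(1-\beta)}P^{\beta-1/2}.
\end{equation}

\subsection{Large conductors}
For $\cc_g>R_0$ we stay on $\Re s=-2$ and use \eqref{GA}, \eqref{X1} and \eqref{X3}. Since $A<6$ and $R_0^A\le P$, these forms contribute
\[
\ll\sum_{R=2^jR_0}(PR)^\epsilon\frac{C^2}{R^3}(R^{A/2}+P^{1/2})\ll Q^{1+\epsilon}\Big(\frac C{R_0}\Big)^3\ll Q^{1-\delta}.
\]

\subsection{Small conductors}
For $\cc_g\le R_0$ we move to $\Re s=1-\epsilon$. Since $R_0\le P^{1/4}$, the right side of \eqref{X3} is $O(P^{23/48+\epsilon})$. So the Eisenstein series contribute $\ll Q^{1+\delta/2+\epsilon}P^{-1/48}\ll Q^{1-\delta}$.

For cusp forms we insert \eqref{EF}. The zeros give $-\sum I(g,\rho)$. There are $O(R_0^{2+\epsilon})$ forms, so the error is $\ll Q^{\delta/2+\epsilon}R_0^2/C\ll Q^{1-\delta}$.

For forms $f$ of weight $k$ we have crossed the pole at $s=0$. It contributes
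\begin{equation}\label{pole}
\sum_{\cc_f\le R_0}\frac{12\,\A_f(0)}{(k-1)r_f}\sum_p\frac{\lambda_f(p)\log p}{p^{1/2+it}}\widetilde F_p(0).
\end{equation}
It remains to subtract the forms included at the start. By Mellin inversion, $\sum_qF_p(q)w_f(q)$ equals
\[
\frac{12}{(k-1)r_f}\frac1{2\pi i}\int_{(2)}\widetilde F_p(s)\zeta(1+s)\sum_{l,b,m}\frac{c(l,b,m)}{l^{1+s}m}\A_{f,b,m}(-s)\,ds .
\]
Move this integral to $\Re s=-1+\epsilon$. The pole at $s=0$ gives exactly \eqref{pole}, which therefore cancels. By Lemma~\ref{Alem} and \eqref{X1}, the new line contributes $\ll Q^{-1+\epsilon}\sum_{\cc_f\le R_0}X_f\ll Q^\epsilon C\ll Q^{1-\delta}$. \qed

\section{Proofs of Propositions \ref{LS} and \ref{X2}}\label{s7}

\subsection{A large sieve on the projective line}
Young \cite[Theorem 1.3]{Y2} proved that
\begin{equation}\label{Young}
\sum_{r\le M}\ \sums_{\chi\bmod r}\Big|\sum_{\substack{cd\le N\\(c,d)=1}}a(c,d)\chi(c)\overline\chi(d)\Big|^2\ll(M^2+N)^{1+\epsilon}\sum|a(c,d)|^2,
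\end{equation}
where $c,d\ge1$ and $\chi$ is primitive. Call a function on $\mathbb P^1(\mathbb Z/q)$ \emph{primitive} if it is orthogonal to all functions defined modulo a proper divisor of $q$. Norms are taken with respect to the uniform probability measure.

\begin{lem}\label{P1}
Let $\mathcal B\subset\mathbb R^2$ be a convex body of area $N$, symmetric about $0$. For $q\le M$ let $\varphi_q$ be primitive on $\mathbb P^1(\mathbb Z/q)$. Then
\[
\sum_{\substack{(c,d)\in\mathcal B\cap\mathbb Z^2\\\gcd(c,d)=1}}\Big|\sum_{q\le M}\varphi_q(c:d)\Big|^2\ll(M^2+N)^{1+\epsilon}\sum_{q\le M}\|\varphi_q\|^2 .
\]
\end{lem}

\begin{proof}
The statement is invariant under $SL_2(\mathbb Z)$. By Minkowski's second theorem we may choose a basis in which $|cd|\ll N$ on $\mathcal B$. The at most four points with $cd=0$ are covered by Cauchy's inequality, since $\sum_{q\le M}\nu(q)\ll M^2$. By symmetry we may then take $c,d\ge1$. We prove the dual inequality, for coefficients $a(c,d)$.

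The primitive functions modulo $p^n$ have the following basis. For $|j|<n$ and $\chi$ primitive modulo $p^{n-|j|}$, take
\[
\mathbf 1_{v_p(c/d)=j}\,\chi(p^{-j}c/d),
\]
which has squared norm $\asymp p^{-|j|}$. Add $\mathbf 1_{p^n\mid c}-\frac{\nu(p^{n-1})}{\nu(p^n)}\mathbf 1_{p^{n-1}\mid c}$ and the same function of $d$, which have squared norm $\asymp p^{-n}$. This makes $\nu(p^n)-\nu(p^{n-1})$ functions, as required. They are orthogonal, except that the last two have cosine $-1/p$ when $n=1$.

The normalized tensor products thus form a basis modulo $q$ whose Gram matrix has eigenvalues $\gg q^{-\epsilon}$. Each of them is a sum of $O(q^\epsilon)$ terms
\[
O(q^\epsilon)\sqrt{uw/m}\ \mathbf 1_{u\mid c,\,w\mid d}\ \chi(c/u)\overline\chi(d/w),
\]
with $q=uwmr$ and $\chi$ primitive modulo $r$. Each $(u,w,m,\chi)$ occurs $O(q^\epsilon)$ times. By Cauchy's inequality and \eqref{Young}, the dual sum is
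\[
\ll(M^2+N)^\epsilon\sum_{uwm\le M}\frac{uw}m\Big(\frac{M^2}{u^2w^2}+\frac N{uw}\Big)\sum_{u\mid c,\ w\mid d}|a(c,d)|^2 .
\]
The divisor bound completes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{LS}}
By duality and dyadic subdivision, it suffices to prove that
\begin{equation}\label{LSd}
\sum_{N\le n\le2N}\Big|\sum_{q_g\le M,\ T_g\le T}x_g\lambda_g(n)\Big|^2\ll(MTN)^\epsilon(M^2T^2+N)\sum_g|x_g|^2 .
\end{equation}
In $G=SL_2(\mathbb R)$, let $\mathbf n(x)$ and $\overline{\mathbf n}(u)$ be the upper and lower unipotent matrices, and let $\mathbf a(y)=\mathrm{diag}(y^{1/2},y^{-1/2})$. Fix $W\in C_c^\infty(0,\infty)$ with $W=1$ on $[1,4]$. The archimedean Kirillov model of $g$ contains $W$ as a smooth vector. Combining it with the newvectors at the finite places gives a smooth function $\varphi_g$ on $\Gamma_0(q_g)\backslash G$ with
\[
\varphi_g(\mathbf n(x)\mathbf a(y))=\sum_{n\ge1}\frac{\lambda_g(n)}{\sqrt n}W(ny)e^{2\pi inx}.
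\]
For the probability measure, Rankin--Selberg theory gives $\|\varphi_g\|^2=r_g\int|W|^2dy/y$. Let $\partial$ be the right derivative along $\overline{\mathbf n}$. By the Casimir equation it acts on the Kirillov model as
\[
W\mapsto-\frac{y^2W''+(\frac14+t_g^2)W}{2\pi iy}.
\]
Hence $\|\partial\varphi_g\|\ll T^2\|\varphi_g\|$.

Put $\varphi_q=\sum_{q_g=q}x_g\varphi_g$ and $\varphi=\sum_q\varphi_q$. Use Parseval's identity in $x$ and Sobolev's inequality in $u$. The left side of \eqref{LSd} is then
\[
\ll T^2\int_0^{T^{-2}}\!\int_{1/N}^{2/N}\!\int_0^1\big(|\varphi|^2+T^{-4}|\partial\varphi|^2\big)(\mathbf n(x)\mathbf a(y)\overline{\mathbf n}(u))\,\frac{dx\,dy\,du}{y^2}.
\]
The measure is Haar measure. The bottom row $y^{-1/2}(u,1)$ lies in a centered rectangle $\mathcal B$ of area $4N/T^2$. Let $\mathcal D$ be a fundamental domain for $SL_2(\mathbb Z)\backslash G$. The integral of $|\varphi|^2$ is at most
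\[
\int_{\mathcal D}\ \sum_{\substack{\gamma\in\mathbf n(\mathbb Z)\backslash SL_2(\mathbb Z)\\(0,1)\gamma\in\mathcal Bz^{-1}}}\Big|\sum_q\varphi_q(\gamma z)\Big|^2dz .
\]
The cosets $\gamma$ correspond to their bottom rows, which are the primitive integer vectors. For fixed $z$, the map $\gamma\mapsto\varphi_q(\gamma z)$ is a function on $\Gamma_0(q)\backslash SL_2(\mathbb Z)=\mathbb P^1(\mathbb Z/q)$. It is primitive, because the trace of a newvector to any lower level vanishes. The body $\mathcal Bz^{-1}$ has area $4N/T^2$. By Lemma~\ref{P1}, the integral is
\[
\ll\Big(M^2+\frac N{T^2}\Big)^{1+\epsilon}\sum_q\|\varphi_q\|^2\ll\Big(M^2+\frac N{T^2}\Big)^{1+\epsilon}\sum_gr_g|x_g|^2 .
\]
The same bound holds for $T^{-2}\partial\varphi$, and \eqref{LSd} follows. \qed

\subsection{Proof of Proposition \ref{X2}}
For $U\ge1$ put $b_n=\sum_{d\mid n,\,d\le U}\mu(d)$. The Hecke relations give
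\begin{equation}\label{moll}
L(s,g)M(s,g)=1+\sum_{n>U}\frac{b_n\lambda_g(n)}{n^s},\qquad M(s,g)=\sum_{dm\le U}\frac{\mu(dm)\mu(m)\chi_0(m)\lambda_g(d)}{d^sm^{2s}}.
\end{equation}
Cauchy's inequality in $m$ and Proposition~\ref{LS} show that
\begin{equation}\label{Mms}
\sum_{\cc_g\le R}|M(\tfrac12+iv,g)|^2\ll(R^2+U)^{1+\epsilon}.
\end{equation}

Take $g=f$ and $U=P^{1/2}R^{-\alpha'}$, and let $K(s)=\sum_{n\le U}\Lambda(n)a_1(n,f)n^{-s}$. Vaughan's identity is
\[
-\frac{L'}L=K-(L'+LK)M-(LM-1)\Big(-\frac{L'}L-K\Big).
\]
Evaluate it at $\frac12+w$ and integrate against $\widetilde V(w)$. Proper prime powers contribute $O(P^\epsilon)$ to each polynomial on the critical line. We omit factors $P^\epsilon(1+|w|)^B$.

For the first two terms move to $\Re w=0$. Summing over $q_f\le R$, we have
\[
\sum_f\big(|K|^2+|L'|^2+|LK|^2\big)\ll R^2+R^{2\alpha'}U .
\]
If $\alpha'=0$, this follows from Proposition~\ref{LS} and the pointwise bounds for $L$ and $L'$. If $\alpha'=1/4$, the approximate functional equation replaces $L$ and $L'$ by polynomials of length $R^{1/2}$. We multiply out using $\lambda_f(m)\lambda_f(n)=\sum_{d\mid(m,n)}\chi_0(d)\lambda_f(mn/d^2)$. Each $d$ carries a factor $1/d$, and we apply Proposition~\ref{LS} for each $d$. With \eqref{Mms}, the first two terms contribute $\ll(R^2+U)^{1/2}(R^2+R^{2\alpha'}U)^{1/2}$.

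The last term is a sum of products of two dyadic polynomials, of lengths $N_1,N_2\ge U$ with $N_1N_2\ll P$. By Cauchy's inequality and Proposition~\ref{LS}, it contributes $\ll R^2+R(P/U)^{1/2}+P^{1/2}$. Our choice of $U$ gives the result. \qed

\section{Proof of Proposition \ref{ZD}}\label{s8}

We may write $A=4+4\alpha+20\kappa$ with $0<\kappa\le1/20$, and suppose that $R$ is large. There are $O(R^{2+\epsilon})$ forms, each with $O(T\log RT)$ zeros. So we may also suppose that $T\le R^{\kappa/100}$ and $\Delta\le\frac12-\kappa$. Let $\Delta_0>0$ be small in terms of $\kappa$.

\subsection{The range $\Delta\ge\Delta_0$}
This is Ingham's argument. Take $U=R^2$ in \eqref{moll}, and let $U_1=R^{2+2\alpha}$. At a zero $\rho$,
\[
e^{-1/U_1}+\sum_{n>U}\frac{b_n\lambda_g(n)}{n^\rho}e^{-n/U_1}=\frac1{2\pi i}\int_{(1/2-\beta)}(LM)(\rho+w,g)\Gamma(w)U_1^w\,dw .
\]
Thus each form with a zero in the region counted satisfies
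\[
1\ll\sup_{\substack{1-\Delta\le\Re s\le1\\|\Im s|\le T}}\Big|\sum_{n>U}\frac{b_n\lambda_g(n)}{n^s}e^{-n/U_1}\Big|^2+T^BR^{2\alpha+\epsilon}U_1^{2\Delta-1}\int_{\mathbb R}\frac{|M(\frac12+iv,g)|^2}{1+v^2}dv .
\]
Remove the supremum by Cauchy's integral formula, and sum over $g$. By Proposition~\ref{LS} and \eqref{Mms}, the number of such forms is
\[
\ll T^BR^\epsilon\big(R^2U^{2\Delta-1}+U_1^{2\Delta}+R^{2+2\alpha}U_1^{2\Delta-1}\big)\ll T^BR^{(4+4\alpha)\Delta+\epsilon}.
\]
This suffices when $\Delta\ge\Delta_0$.

\subsection{The range $\Delta<\Delta_0$}
We use the method of Hal\'asz and Montgomery \cite{M}. To avoid logarithmic losses we remove the small primes, as in \cite{Kou}. Put
\[
\lambda=\Delta\log R,\qquad a=10\Delta/\kappa,\qquad z=e^{1/a},
\]
so that $R^{\kappa a}=e^{10\lambda}$ and $a\le1/10$. By increasing $\Delta$ we may suppose that $\lambda$ exceeds a large constant $\lambda_0$. The symbol $\flat$ restricts a sum or Dirichlet series to integers with no prime factor $\le z$. Let $\E$ denote any factor of the form $\exp(O_\kappa(\lambda^{2/3}+\lambda z^{-1/2}))$. If $\lambda_0$ is large and $\Delta_0$ is small, each such factor below is at most $e^{\kappa\lambda}$.

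Let $\cc_g,\cc_{g'}\le R$, and put $u(p)=1+|a_2(p,g)|+|a_2(p,g')|$. By \cite[Lemma 2.2]{ST}, the numbers $\lambda_g(p)$ and $\lambda_g(p)^2$ and the $p$th coefficient of $L(s,g\times g')$ are $O(u(p))$. Cauchy's inequality and \eqref{ST} give
\begin{equation}\label{up}
a\sum_p\frac{u(p)\log p}{p^{1+a}}+\sum_{z<p\le R^4}\frac{u(p)}p\ll_\kappa\lambda^{2/3},\qquad\text{so}\qquad\sumb_{n\le R^4}\frac{\lambda_g(n)^2+\tau(n)^2}n\le\E .
\end{equation}

\begin{lem}\label{edge}
Let $D^\flat(s)=\sum^\flat\lambda_g(n)\lambda_{g'}(n)n^{-s}$. For $s=1-a+iv$,
\[
L^\flat(s,g)\ll\E R^{(2\alpha+\kappa)a}(1+|v|)^{8a},\qquad D^\flat(s)\ll\E R^{(2+\kappa)a}(1+|v|)^{8a}.
\]
\end{lem}

\begin{proof}
We adapt Heath-Brown's convexity argument \cite{HB2}. Let $L(s)=\prod_pL_p(s)$ be $L(s,g)$ or $L(s,g\times g')$, with $p$th coefficient $\ell(p)$. On the critical line $L\ll\mathcal M(1+|v|)^2$, where $\mathcal M=R^{\alpha+\kappa/2}$ or, by convexity, $\mathcal M=R^{1+\kappa/2}$ respectively.

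Put $y=1/\log R\le a$. We bound the subharmonic function $\log|L|$ by its Poisson integral in the strip $\frac12\le\Re s\le1+y$. If $L$ has a pole, first multiply by $(s-1)/(s-1-2y)$. This factor has modulus at most $1$ in the strip and at least $1/3$ on $\Re s=1-a$.

The left edge has harmonic measure at most $2(a+y)$. On the right edge, $\log|L(s)|=\Re\sum_p\ell(p)p^{-s}+O(1)$. Consider the bounded harmonic function equal to $p^{-s}$ on the right edge and to $0$ on the left. At $1-a+iv$ its value is
\[
p^{-1-y-iv}\frac{\sinh((\frac12-a)\log p)}{\sinh((\frac12+y)\log p)}=p^{-1-a-2y-iv}(1+O(p^{-1/2})).
\]
Hence
\[
\log|L(1-a+iv)|\le2(a+y)\log(\mathcal M(1+|v|)^2)+\Re\sum_p\frac{\ell(p)}{p^{1+a+2y+iv}}+O(1).
\]
The last sum differs from $\sum_{p\le z}\log|L_p(1-a+iv)|$ by $O(1+a\sum_pu(p)p^{-1-a}\log p)$, which is $O_\kappa(\lambda^{2/3})$ by \eqref{up}. This proves the stated bounds for $L^\flat(s,g)$ and $L^\flat(s,g\times g')$.

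Finally, $D^\flat(s)/L^\flat(s,g\times g')$ has Euler factors $1-p^{-2s}$ at the unramified primes $p>z$. There are $O_\kappa(\lambda)$ ramified primes $p>z$, and each gives a factor $1+O(z^{-1/2})$.
\end{proof}

Take $U=R^{2+4\kappa}$ in \eqref{moll}, which remains true with $\flat$ throughout. Let $0\le V\le1$ be smooth, with $V(x)=1$ for $x\le2+2\alpha+8\kappa$ and $V(x)=0$ for $x\ge2+2\alpha+9\kappa$. For a zero $\rho$ in the region counted,
\[
1+\sumb_{n>U}\frac{b_n\lambda_g(n)}{n^\rho}V\Big(\frac{\log n}{\log R}\Big)=-\frac1{2\pi i}\int_{(1)}(L^\flat M^\flat)(\rho+w,g)\int V'(x)R^{xw}dx\,\frac{dw}w .
\]
The zero cancels the pole at $w=0$. Move to $\Re(\rho+w)=1-a$, where $\Re w\le\Delta-a$. There $M^\flat\ll\E U^a$ by \eqref{up}, and the inner integral is $\ll R^{(2+2\alpha+8\kappa)\Re w}(|w|\log R)^{-2}$. By Lemma~\ref{edge} the right side is $\ll\E R^{3\Delta-2\kappa a}=\E e^{-17\lambda}$. So the sum over $n>U$ has modulus at least $1/2$.

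For each $g$ choose a maximal set of these zeros with ordinates at least $1/\log R$ apart. List the resulting pairs as $(g_j,\rho_j)$, $j\le J$. By Linnik's lemma \cite[\S3]{ST}, a disc of radius $2\Delta$ about $1+i\gamma_j$ contains $O(\lambda)$ zeros of $L(s,g_j)$. So the total number of zeros is $O(\lambda J)$.

Let $W\ge0$ be smooth and supported in $[2+3\kappa,4]$, with $W\ge1$ on $[2+4\kappa,3]$. Sum the lower bounds over $j$ with suitable phases, and apply Cauchy's inequality in $n$. By \eqref{up},
\[
J^2\ll\E R^{(A-2\kappa)\Delta}\sum_{i,j\le J}|S_{ij}|,\qquad S_{ij}=\sumb_n\frac{\lambda_{g_i}(n)\lambda_{g_j}(n)}{n^{1+s_{ij}}}W\Big(\frac{\log n}{\log R}\Big),
\]
where $s_{ij}=\rho_i+\overline{\rho_j}-2+2\Delta$ has $0\le\Re s_{ij}\le2\Delta$.

The Mellin transform of the weight is $\mathcal W(w)=\log R\int W(x)R^{xw}dx$. For $\Re w\le0$ it is $\ll R^{(2+3\kappa)\Re w}(1+|w|\log R)^{-3}\log R$. Move the contour to $\Re(s_{ij}+w)=-a$ and use Lemma~\ref{edge}. This gives
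\[
S_{ij}=\mathbf 1_{g_i=g_j}\,\mathcal W(-s_{ij})\operatorname*{Res}_{s=1}D^\flat(s)+O(\E e^{-10\lambda}).
\]
The same formula with $0$ in place of $s_{ij}$, together with \eqref{up}, shows that the residue is $\ll\E/\log R$. By the spacing of the ordinates,
\[
J^2\ll\E R^{(A-2\kappa)\Delta}\big(J+J^2e^{-10\lambda}\big).
\]
Since $\E R^{(A-2\kappa)\Delta}\le e^{6\lambda}$, the second term can be absorbed into the left side. Therefore $\lambda J\ll\E R^{(A-2\kappa)\Delta}\ll R^{A\Delta}$. \qed

\begin{thebibliography}{99}
\bibitem{BCL} S. Baluyot, V. Chandee and X. Li, \emph{Low-lying zeros of a large orthogonal family of automorphic $L$-functions}, arXiv:2310.07606.
\bibitem{BM} V. Blomer and D. Mili\'cevi\'c, \emph{The second moment of twisted modular $L$-functions}, Geom. Funct. Anal. 25 (2015), 453--516.
\bibitem{CDFMS} M. \v Cech, L. Devin, D. Fiorilli, K. Matom\"aki and A. S\"odergren, \emph{Low-lying zeros in families of Maass form $L$-functions: an extended density theorem}, arXiv:2505.18712.
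\bibitem{CLL} V. Chandee, Y. Lee and X. Li, \emph{The $n$th centered moments of a large orthogonal family of automorphic $L$-functions}, preprint.
\bibitem{CLM} V. Chandee, X. Li and M. B. Milinovich, \emph{One-level densities of large even and odd orthogonal families of automorphic $L$-functions}, arXiv:2605.17012.
\bibitem{CGJMT} T. Cheek, P. Gilman, K. Jaber, S. J. Miller and M.-H. Tom\'e, \emph{On the density of low lying zeros of a large family of automorphic $L$-functions}, arXiv:2408.09050.
\bibitem{DFS} L. Devin, D. Fiorilli and A. S\"odergren, \emph{Extending the unconditional support in an Iwaniec--Luo--Sarnak family}, arXiv:2210.15782.
\bibitem{GR} I. S. Gradshteyn and I. M. Ryzhik, \emph{Table of Integrals, Series, and Products}, 7th ed., Academic Press, 2007.
\bibitem{HB1} D. R. Heath-Brown, \emph{A mean value estimate for real character sums}, Acta Arith. 72 (1995), 235--275.
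\bibitem{HB2} D. R. Heath-Brown, \emph{Convexity bounds for $L$-functions}, Acta Arith. 136 (2009), 391--395.
\bibitem{HL} J. Hoffstein and P. Lockhart, \emph{Coefficients of Maass forms and the Siegel zero}, with an appendix by D. Goldfeld, J. Hoffstein and D. Lieman, Ann. of Math. 140 (1994), 161--181.
\bibitem{HR} J. Hoffstein and D. Ramakrishnan, \emph{Siegel zeros and cusp forms}, Int. Math. Res. Not. (1995), 279--308.
\bibitem{Iw} H. Iwaniec, \emph{Small eigenvalues of Laplacian for $\Gamma_0(N)$}, Acta Arith. 56 (1990), 65--82.
\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, AMS Colloq. Publ. 53, 2004.
\bibitem{ILS} H. Iwaniec, W. Luo and P. Sarnak, \emph{Low lying zeros of families of $L$-functions}, Publ. Math. IH\'ES 91 (2000), 55--131.
\bibitem{KS} N. Katz and P. Sarnak, \emph{Random Matrices, Frobenius Eigenvalues, and Monodromy}, AMS Colloq. Publ. 45, 1999.
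\bibitem{Kim} H. Kim, \emph{Functoriality for the exterior square of $GL_4$ and the symmetric fourth of $GL_2$}, with appendices by D. Ramakrishnan and by H. Kim and P. Sarnak, J. Amer. Math. Soc. 16 (2003), 139--183.
\bibitem{Kou} D. Koukoulopoulos, \emph{Pretentious multiplicative functions and the prime number theorem for arithmetic progressions}, Compos. Math. 149 (2013), 1129--1149.
\bibitem{MV} P. Michel and A. Venkatesh, \emph{The subconvexity problem for $GL_2$}, Publ. Math. IH\'ES 111 (2010), 171--271.
\bibitem{M} H. L. Montgomery, \emph{Topics in Multiplicative Number Theory}, Lecture Notes in Math. 227, Springer, 1971.
\bibitem{OAI} OpenAI, \emph{The Quasi-Riemann Hypothesis: A Zero-Free Half-Plane $\Re s>7/8$}, and \emph{The Quasi-Riemann Hypothesis} (alternate $11/12$ proof), preprints, 2026, github.com/openai/math.
\bibitem{Sono} K. Sono, \emph{Criteria for the quasi-Riemann hypothesis for automorphic $L$-functions}, arXiv:2612.41354.
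\bibitem{ST} K. Soundararajan and J. Thorner, \emph{Weak subconvexity without a Ramanujan hypothesis}, with an appendix by F. Brumley, Duke Math. J. 168 (2019), 1231--1268.
\bibitem{T} E. C. Titchmarsh, \emph{The Theory of the Riemann Zeta-Function}, 2nd ed., Oxford, 1986.
\bibitem{Y1} M. P. Young, \emph{Explicit calculations with Eisenstein series}, J. Number Theory 199 (2019), 1--48.
\bibitem{Y2} M. P. Young, \emph{The large sieve for self-dual Eisenstein series of varying levels}, arXiv:2208.03358.
\end{thebibliography}
\end{document}
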